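# One identity decides recognizability of ω-automatic relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löding and Spinrath proved that one can decide in doubly exponential time whether an ω-automatic relation is a finite union of products of ω-regular languages. We give a short proof based on one identity, which says that one track of a word can be slid past the others between two loops. The proof uses a pigeonhole argument and textbook facts about Büchi automata. It works for every arity and also yields the optimal PSPACE and NL upper bounds of Bergsträßer and Ganardi.

## 1. Introduction

Let $A=\Sigma_1\times\dots\times\Sigma_k$ be a product of $k\ge2$ finite alphabets. We identify a tuple of infinite words with a word over $A$ having $k$ *tracks*. A relation $R\subseteq A^\omega$ is *ω-automatic* if it is an ω-regular language. It is *recognizable* if it is a finite union of products $L_1\times\dots\times L_k$ of ω-regular languages.

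**Theorem 1.** Recognizability of an ω-automatic relation of arbitrary arity is decidable

- (a) in polynomial space, hence in exponential time, given a nondeterministic Büchi automaton or a deterministic parity automaton;
- (b) in NL, given a complete deterministic parity automaton.

### Previous work

Carton, Choffrut and Grigorieff [6] proved decidability over finite words by testing whether certain equivalence relations have finite index. Barceló, Hong, Le, Lin and Niskanen [2] showed that the finite-word problem is NL-complete for deterministic automata and PSPACE-complete for nondeterministic ones. Over infinite words, decidability of finite index follows from the theorem of Kaiser, Rubin and Bárány [7] on cardinality quantifiers.

Löding and Spinrath [8, Theorem 16] decided recognizability over infinite words in doubly exponential time, for complete deterministic parity automata. Their proof has five stages:

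1. Reduce to finite index of equivalence relations.
2. Turn these into automatic relations on finite encodings $u\#v$ of words $uv^\omega$.
3. Construct a regular language of least representatives.
4. Decompose this language, and show that finite index means that all its factors are *slender* (have boundedly many words of each length).
5. Characterize and decide slenderness.

Bergsträßer and Ganardi [3] proved Theorem 1 with matching lower bounds. Their algorithm avoids the large intermediate automata, but its correctness proof still relies on stages 1–4. They then use the structure of non-slender languages to derive a pattern in an automaton for inequivalence.

### What is new

The bounds in Theorem 1 are known. The new contributions are the characterization in Theorem 2 and its direct proof. We build no automaton for an equivalence relation or its complement, and we use no encodings, representatives or slenderness. The algorithm checks one identity on the input automaton.

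Sections 2 and 3 and the first paragraph of Section 4 form a complete proof of Theorem 1(a), which contains the theorem of [8]. The rest of Section 4 proves Theorem 1(b) and recovers the finite-word result of [8]. Section 5 is independent and shortens the proof of the undecidability theorem of [8]. The regularity test for visibly pushdown automata in [8] is neither used nor reproved.

Several ideas are borrowed. Counting the sections of a relation comes from [6], where pumping arguments also appear. Giving ultimately periodic words a common prefix length and period length comes from [8]. The right side of our identity has three loops joined by two steps, like the three-cycle pattern of [3]. No result of these papers is used in the proofs.

## 2. Standard facts

A morphism $h:A^*\to M$ into a finite monoid *recognizes* $L\subseteq A^\omega$ if

$$U_0U_1\cdots\in L\iff V_0V_1\cdots\in L$$

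whenever the $U_i,V_i$ are nonempty words with $h(U_i)=h(V_i)$. Call a word $U$ *idempotent* if $h(UU)=h(U)$. If $N$ is a positive multiple of $|M|!$, then every $N$-th power is idempotent.

We use two groups of textbook facts, going back to Büchi [5]; see [10].

**Profiles.** For a Büchi automaton, the *profile* of a word records, for each pair of states, whether the word labels a path between them, and whether it labels such a path that enters an accepting state. For a deterministic parity automaton, the profile records the *effect* of the word from each state: the state reached and the largest priority entered.

In both cases, taking profiles is a morphism that recognizes the accepted language. Profiles have polynomial size and can be multiplied in polynomial time. Acceptance of $sr^\omega$ can be decided in polynomial time from the profiles of $s$ and $r$.

**Lassos.** A *lasso* is a word of the form $sr^\omega$. The ω-regular languages are closed under Boolean operations, and every nonempty one contains a lasso. Fixing some tracks of an ω-regular language to be lassos leaves an ω-regular language on the other tracks. A tuple is a lasso exactly when all its tracks are.

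Fix an ω-regular $R\subseteq A^\omega$ and a morphism $h:A^*\to M$ recognizing it. For nonempty words $U,V$, write $U\equiv V$ if, for all $s,t\in A^*$ and $r\in A^+$,

$$sUtr^\omega\in R\iff sVtr^\omega\in R,\qquad s(Ut)^\omega\in R\iff s(Vt)^\omega\in R.$$

This is Arnold's congruence [1]. Three properties follow directly from the definitions:

- If $h(U)=h(V)$, then $U\equiv V$.
- The equivalence $\equiv$ is compatible with concatenation, since $s(pUt)^\omega=sp(Utp)^\omega$.
- If $U\equiv U'$ and $V\equiv V'$, then $UV^\omega\in R\iff U'V'^\omega\in R$.

## 3. The sliding identity

When a track $j$ is singled out, put $\Sigma=\Sigma_j$ and $\Gamma=\prod_{i\ne j}\Sigma_i$. For words $u$ over $\Sigma$ and $v$ over $\Gamma$ of equal length, let $[u,v]$ be the word over $A$ with $u$ on track $j$ and $v$ on the other tracks.

**Theorem 2.** The relation $R$ is recognizable if and only if the following holds for every track $j$. Whenever $a,b,c\in\Sigma^+$ and $x,y,z\in\Gamma^+$ all have the same length, and $[a,x]$, $[c,x]$, $[c,z]$ are idempotent,

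$$[a,x]\,[b,y]\,[c,z]\ \equiv\ [a,x]\,[b,x]\,[c,x]\,[c,y]\,[c,z].\tag{$*$}$$

On the left, $b$ is read together with $y$. On the right, $y$ has slid past $b$.

For example, let $R$ say that two binary words agree from some point on. Take $a=c=x=z=0^N$ and $b=y=1^N$, where $N=|M|!$. The left side repeated forever is in $R$, and the right side repeated forever is not. So $R$ is not recognizable.

### Necessity

Write $R$ as a finite union of products of ω-regular languages, and fix a recognizing morphism for each of these languages. Choose $N\ge2$ so that $N$-th powers are idempotent for all these morphisms.

Let $U,V$ be the two sides of $(*)$. Repeating the idempotent factors gives

$$\begin{aligned}
U'&=[a,x]^N[b,y][c,z]^N&&=[a^Nbc^N,\ x^Nyz^N],\\
V'&=[a,x]^N[b,x][c,x]^{N-1}[c,y][c,z]^N&&=[a^Nbc^{2N},\ x^{2N}yz^N],
\end{aligned}\tag{1}$$

with $h(U')=h(U)$ and $h(V')=h(V)$.

On each track, $U'$ and $V'$ differ only in that an $N$-th power becomes a $2N$-th power. None of the chosen morphisms detects this change. Hence making finitely or infinitely many disjoint replacements of the form $U'\to V'$ preserves membership in $R$. Thus $U\equiv U'\equiv V'\equiv V$.

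### Sufficiency

Assume $(*)$ and put $K=|M|$. In Steps 1 and 2, fix a track $j$.

**Step 1. Between two margins of length $K$, the other tracks can be made periodic.**

*Claim. Let $P,S\in A^K$ and $v\in\Gamma^m$. There are $P',S'\in A^*$ and a word $v'\in\Gamma^m$ with a period at most $K$ such that*

$$P\,[w,v]\,S\ \equiv\ P'\,[w,v']\,S'\qquad\text{for all }w\in\Sigma^m.$$

Two of the $K+1$ prefixes of $P$ have the same image under $h$, and so do two suffixes of $S$. Hence there are nonempty words $E,F$ with

$$P=P_1EP_2,\quad h(P_1E)=h(P_1),\qquad S=S_1FS_2,\quad h(FS_2)=h(S_2).$$

Let $N=K!$, and let $\ell\ge m+2K$ be a multiple of $N|E||F|$. Define words $a,b,c,x,y,z$ of length $\ell$, and a remainder $D$, by

$$[a,x]=E^{\ell/|E|},\qquad [b,y]\,[c,z]\,D=P_2\,[w,v]\,S_1F^{2\ell}.$$

The prefix $P_2[w,v]S_1$ fits inside $[b,y]$. So $b=b_1wb_2$, and none of $a,b_1,b_2,c,x,y,z,D$ depends on $w$. Moreover, $[c,z]$ is a factor of $F^{2\ell}$.

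Both $[a,x]$ and $[c,z]$ therefore have period $\ell/N$. So $a,x,c,z$ are $N$-th powers of words of length $\ell/N$, and $[a,x]$, $[c,x]$, $[c,z]$ are idempotent. Pumping $E$ and $F$, and then applying $(*)$, gives

$$\begin{aligned}
P[w,v]S&\equiv P_1\,[a,x][b,y][c,z]\,DS_2\\
&\equiv P_1\,[a,x][b,x][c,x][c,y][c,z]\,DS_2.
\end{aligned}$$

In the last word only $[b,x]$ depends on $w$. There $w$ faces a fixed factor $v'$ of $x$, which has period $|E|\le K$. This proves the claim.

**Step 2. Lassos on track $j$ have finitely many behaviours.**

Write a word $u\in\Sigma^*$ of length at least $2K$ as $u=pws$ with $|p|=|s|=K$. Its *type* consists of $p$, $s$ and the function

$$\pi\longmapsto h\bigl([\,w,\ \text{the prefix of }\pi^\omega\text{ of length }|w|\,]\bigr)\qquad(\pi\in\Gamma^+,\ |\pi|\le K).$$

The number $\tau$ of possible types is finite. If $u=pws$ and $u'=pw's$ have the same length and type, then

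$$[u,e]\equiv[u',e]\qquad\text{for every }e\in\Gamma^{|u|}.\tag{2}$$

Indeed, Step 1 turns these two words into $P'[w,v']S'$ and $P'[w',v']S'$, and these have the same image under $h$.

Call two lassos $\xi,\xi'\in\Sigma^\omega$ *twins* if $[\xi,\eta]\in R\iff[\xi',\eta]\in R$ for every lasso $\eta\in\Gamma^\omega$. We show that there are at most $\tau^2$ twin classes.

Any $\tau^2+1$ lassos can be written as $u_iv_i^\omega$ with all $u_i,v_i$ of one length $n\ge2K$: take for $n$ a large common multiple of their periods. Two of them, $\xi$ and $\xi'$, have the same pair of types.

Given a lasso $\eta$, write it as $\eta_0\eta_1^\omega$ with both lengths positive multiples of $n$. Cutting at the same positions gives $[\xi,\eta]=UV^\omega$ and $[\xi',\eta]=U'V'^\omega$. Applying (2) to each block of length $n$ yields $U\equiv U'$ and $V\equiv V'$. So $\xi$ and $\xi'$ are twins.

**Step 3. The decomposition.**

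For each track $j$ and each pair of distinct twin classes, choose a lasso $\eta$ that distinguishes them. The finitely many ω-regular sets $\{\xi:[\xi,\eta]\in R\}$ cut $\Sigma_j^\omega$ into finitely many ω-regular *cells*. Lassos in the same cell are twins.

Let $B$ be a product of cells, one for each track. We can pass between any two lassos in $B$ by changing one track at a time. Each change exchanges twins, so it preserves membership in $R$.

Thus the ω-regular sets $B\cap R$ and $B\setminus R$ cannot both contain a lasso, and one of them is empty. Hence $R$ is a union of some of the finitely many products $B$. ∎

## 4. Algorithms

**Proof of Theorem 1(a).** Let $h$ be the profile morphism. We search nondeterministically for a violation of $(*)$. Guess $j$. Guess $a,b,c,x,y,z$ in parallel, letter by letter, storing only the profiles of

$$[a,x],\quad[b,y],\quad[c,z],\quad[b,x],\quad[c,x],\quad[c,y].$$

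Check the three idempotency conditions. Guess $s,t,r$ in the same way, storing only their profiles, and check that one of the two conditions defining $\equiv$ fails. This uses polynomial space. By Theorem 2 and Savitch's theorem, recognizability is in PSPACE. ∎

For the NL bound, we store only the parts of the profiles that two runs actually use.

**Proof of Theorem 1(b).** Let the automaton have state set $Q$ and initial state $q_0$. Call a word $E$ *stable at* a state $p$ if $E$ and $EE$ have the same effect from $p$. All positive powers of $E$ then have that effect. An idempotent word is stable at every state.

For each track $j$, define a graph on $Q\times Q$. It has an edge $(p,p')\to(q,q')$ labelled $(d,d')$ if some word $U$ has effect $(q,d)$ from $p$, some word $V$ has effect $(q',d')$ from $p'$, and one of the following holds:

- $U=V$ is a single letter.
- $U,V$ are the left and right sides of $(*)$ for six nonempty words of equal length, and each of the five displayed occurrences of $[a,x]$, $[c,x]$, $[c,z]$ is stable at the state where its run starts reading it.

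Call an infinite path from $(q_0,q_0)$ *bad* if the limits superior of its two label sequences have different parity. We claim that $R$ is not recognizable exactly when one of these graphs has a bad path.

If $R$ is not recognizable, then some instance $U\equiv V$ of $(*)$ fails. The automaton accepts exactly one word in some pair $(sUtr^\omega,sVtr^\omega)$ or $(s(Ut)^\omega,s(Vt)^\omega)$. The two runs form a bad path.

If $R$ is recognizable, take any infinite path from $(q_0,q_0)$. On each edge of the second kind, replace the witnesses $U,V$ by the words $U',V'$ of (1). By stability, their effects do not change. Concatenating the witnesses along the path gives two infinite words. By the necessity proof, both are in $R$ or neither is. So the path is not bad.

An edge can be verified in NL. Guess the constantly many states at the boundaries of the factors. Then guess the six words letter by letter, simulating the runs on the eight factors and on the five repetitions needed to check stability.

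A bad path exists exactly when there is a reachable nonempty closed walk whose largest first label and largest second label have different parity. Such a walk can be guessed in logarithmic space. The result follows from NL = coNL. ∎

**Corollary 3** ([2]; it contains [8, Corollary 22]). Recognizability of an automatic relation on finite words, of any arity and given by a nondeterministic synchronous automaton, is in PSPACE.

*Proof.* Append $\Box^\omega$ to every component, where $\Box$ is a new letter. A Büchi automaton for the padded relation is computable in polynomial time. If $L$ is regular, then $L\Box^\omega$ is ω-regular. If $L$ is ω-regular, then $\{u\in\Sigma_j^*:u\Box^\omega\in L\}$ is regular. So padding preserves recognizability in both directions, and Theorem 1(a) applies. ∎

## 5. A shorter proof of the undecidability theorem

A *deterministic Büchi transducer* has a one-way head on each of its infinite input tapes, and its state determines which head reads next. It accepts if it reads all tapes completely and visits accepting states infinitely often.

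**Theorem 4** ([8, Theorem 2]). Equivalence of deterministic Büchi transducers with $k\ge2$ tapes is undecidable.

As in [8], which adapts a construction of Böhm, Göller, Halfon and Hofman [4], the input is an infinite sequence of finite tests. The machines in [8] switch back and forth between two components. A single irreversible switch suffices.

*Proof.* We reduce from Post's correspondence problem [9]: given morphisms $f,g:\Sigma^*\to\Gamma^*$, it is undecidable whether $f(u)=g(u)$ for some nonempty $u$.

A *block* is a pair $(u\#,v\#)$ with $u\in\Sigma^+$ and $v\in\Gamma^*$, where $\#$ is a new letter. It is an *$f$-block* if $v=f(u)$, and a *$g$-block* if $v=g(u)$. A deterministic transducer can read one block and test either property. It compares the image of each letter of $u$ with the second tape, and after a mismatch skips to the end of the block on both tapes. Define two transducers:

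- $\mathcal C$ visits an accepting state after each block that is not a $g$-block.
- $\mathcal D$ visits an accepting state after each $f$-block. After the first block that is not an $f$-block, it behaves as $\mathcal C$ forever.

Both accept only infinite sequences of blocks. Acceptance by $\mathcal C$ is unaffected by deleting finitely many blocks, so

$$R(\mathcal D)=R(\mathcal C)\cup\{\text{infinite sequences of }f\text{-blocks}\}.$$

If the instance has no solution, then no $f$-block is a $g$-block, and $R(\mathcal D)=R(\mathcal C)$. If $u$ is a solution, then $(u\#,f(u)\#)^\omega$ is accepted by $\mathcal D$ but not by $\mathcal C$.

For $k>2$, add tapes over a one-letter alphabet and read one letter from each after every block. ∎
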